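\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.0in]{geometry}

{\theoremstyle{plain}
   \newtheorem{theorem}{Theorem}[section]
   \newtheorem{lemma}[theorem]{Lemma}
}
{\theoremstyle{definition}
   \newtheorem{remark}[theorem]{Remark}
}
\numberwithin{equation}{section}
\newcommand{\quotient}{/\hspace{-1.2mm}/}
\newcommand{\Mn}{\overline{\mathcal{M}}_{0,n}}
\newcommand{\Mc}{\overline{\mathcal{M}}_{0,\vec{c}}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\cut}{\operatorname{cut}}

\begin{document}
\title{Thresholds for the $F$-conjecture on Hassett Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $F$-conjecture is now known to fail for $\Mn$. We ask how much of it survives on Hassett's spaces of weighted pointed rational curves, and find that the total weight $c$ controls the answer. Over any field, and for any number of points, we prove the conjecture when $c+\max c_i\le 13/6$. For small weights, every $F$-nef divisor is an effective boundary when $c<8/3$, and this constant is sharp. In every odd characteristic the conjecture fails for some Hassett space of each total weight $c>3$. So in these characteristics the range $2<c<3$ of the weak $F$-conjecture, which comes from GIT quotients of pointed conics, cannot be enlarged.
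\end{abstract}

\tableofcontents

\section{Introduction and main results}

The $F$-conjecture predicts that a divisor on $\Mn$ is nef as soon as it is \emph{$F$-nef}, meaning that it has nonnegative degree on all one-dimensional boundary strata, the $F$-curves \cite{GKM}. It holds for $n\le 8$ \cite{KM,FM}. Alexeev has recently shown that it fails for large $n$, both in characteristic zero \cite{Al1} and in positive characteristic \cite{Al2}. It therefore becomes natural to ask for which compactifications of $\mathcal{M}_{0,n}$ the prediction is correct.

Hassett's spaces $\Mc$ \cite{Hass} interpolate between $\Mn$ and the quotients $(\mathbb{P}^1)^n\quotient\mathtt{SL}_2$. For rational weights $0<c_i\le1$ we write
\[c=c_1+\cdots+c_n>2,\qquad m=\max_i c_i.\]
The $F$-curves of $\Mc$ are the images of those $F$-curves of $\Mn$ that are not contracted. Giansiracusa and Simpson \cite{GS} showed that for $2<c<3$ the stable curves are chains and $\Mc$ maps to a GIT quotient of pointed conics. They singled out the $F$-conjecture in this range as the \emph{weak $F$-conjecture}, citing \cite{Simp} for the symmetric case. More recently Ricci \cite{Ricc}, extending \cite{BM}, proved the conjecture when all stable curves are irreducible, and left open the case of two components.

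Our first result covers spaces whose curves have arbitrarily many components. No symmetry is imposed on the weights or on the divisors. Call a set of markings \emph{light} if its weight is at most $1$. As we recall in Section \ref{sec:functions}, a divisor class on $\Mc$ is encoded by a function $h$ on sets of markings that is invariant under complementation and additive on light sets.

\begin{theorem}\label{thm:nef}
Suppose that $c+m\le\frac{13}{6}$. Over any algebraically closed field, the following are equivalent for a divisor class on $\Mc$:
\begin{enumerate}
\item it is nef;
\item it is $F$-nef;
\item its function $h$ is submodular: $h(I\cap J)+h(I\cup J)\le h(I)+h(J)$ for all $I,J$.
\end{enumerate}
In particular, the cone of curves of $\Mc$ is generated by $F$-curves.
\end{theorem}

Fulton's original question was whether every $F$-nef divisor is an \emph{effective boundary}, that is, linearly equivalent to a nonnegative combination of boundary divisors. Pixton \cite{Pixt} gave a counterexample on $\overline{\mathcal{M}}_{0,12}$. For small weights we find the exact total weight at which the answer changes.

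\begin{theorem}\label{thm:boundary}
The following hold over any algebraically closed field.
\begin{enumerate}
\item Suppose that for some integer $K\ge2$
\[c\le\frac{8(K-1)}{3K-2}\bigl(1-(2K+1)m\bigr).\]
Then every $F$-nef divisor on $\Mc$ is an effective boundary. This applies to any $c<\frac83$ once $m$ is small enough, independently of $n$.
\item For each rational $c\ge\frac83$ there are infinitely many $n$ such that the Hassett space with $n$ equal weights $c/n$ carries an $F$-nef divisor that is not an effective boundary.
\end{enumerate}
\end{theorem}

Finally, the $F$-conjecture itself can fail as soon as one leaves the range of conics.

\begin{theorem}\label{thm:failure}
Over any algebraically closed field of odd characteristic, and for every rational number $c>3$, there is a Hassett space of total weight $c$ carrying an $F$-nef divisor that is not nef.
\end{theorem}

\begin{remark}
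These results do not settle the weak $F$-conjecture on the whole interval $2<c<3$, and we do not know whether Theorem \ref{thm:failure} holds in characteristic zero. We do not expect the constant in Theorem \ref{thm:nef} to be optimal.
\end{remark}

The encoding of divisors by set functions, and of boundary expressions by weighted graphs, is taken from Fedorchuk \cite{Fedo}. The positive results come from constructing such graphs. Theorem \ref{thm:boundary}(2) extends Pixton's example, which is attached to the Hadamard matrix of order $12$, to Paley's Hadamard matrices. The curve used for Theorem \ref{thm:failure} is Alexeev's paired power curve, and the use of distance functions to build $F$-nef divisors is also his \cite{Al2}. What is new there is a perturbation of his divisor that descends to a Hassett space of total weight arbitrarily close to $3$.

Section \ref{sec:functions} sets up notation. Each of the next three sections proves one theorem, and the last section gives examples and applications.

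\section{Divisors and set functions}\label{sec:functions}

This section translates the problem into combinatorics. Put $V=\{1,\ldots,n\}$ and $c(I)=\sum_{i\in I}c_i$. A set that is not light is \emph{heavy}. We write $AB$ for a disjoint union, $I^c$ for a complement and $I\triangle J$ for a symmetric difference.

A \emph{split function} is a real function $h$ on subsets of $V$ with $h(\varnothing)=0$ and $h(I)=h(I^c)$. It defines the class
\[\DD_h=\sum_{\{I,I^c\}:\ 2\le|I|\le n-2}h(I)\,\delta_I-\sum_{i\in V}h(i)\,\psi_i\]
on $\Mn$. A \emph{graph} $G$ is an assignment of real weights to pairs of distinct vertices. We let $\cut_G(I)$ be the weight of the edges leaving $I$, and $e_G(I)$ the weight of the edges inside $I$. The following facts are standard \cite{Keel,GKM,Fedo}.
\begin{itemize}
\item Every class is some $\DD_h$, and $\DD_h=0$ exactly when $h=\cut_G$ for a graph $G$.
\item The degree of $\DD_h$ on the $F$-curve given by a partition $V=ABCD$ into nonempty parts is
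\begin{equation}\label{eqn:F}
h(AB)+h(AC)+h(BC)-h(A)-h(B)-h(C)-h(D).
\end{equation}
\item A closed boundary stratum is a product of spaces $\overline{\mathcal{M}}_{0,\PP}$, one for each component of the curve, where $\PP$ is the partition of $V$ given by the special points of that component. The restriction of $\DD_h$ is the sum of the classes obtained by restricting $h$ to unions of parts of each $\PP$.
\end{itemize}

We say that a graph $G$ with vertex set $\PP$ \emph{certifies} $h$ on $\PP$ if $\cut_G\le h$ on all unions of parts, with equality on single parts. By the first fact, such a graph exists exactly when the corresponding class on $\overline{\mathcal{M}}_{0,\PP}$ is an effective boundary. Every irreducible curve lies in some closed stratum and meets its interior. Hence
\begin{equation}\label{eqn:strata}
\text{if $h$ can be certified on every partition with at least four parts, then $\DD_h$ is nef.}
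\end{equation}

The reduction morphism $\varrho:\Mn\to\Mc$ has smooth target. Its exceptional divisors are the $\delta_I$ with $I$ light and $|I|\ge3$ \cite{Hass}, and it contracts the $F$-curves for which the union of three parts is light. A class on $\Mc$ is nef, $F$-nef, or an effective boundary exactly when its pullback is. We call $h$ \emph{additive on light sets} if $h(I)=\sum_{i\in I}h(i)$ for every light $I$.

\begin{lemma}\label{lem:descent}
Suppose that all pairs are light. Then $h\mapsto\DD_h$ identifies the split functions that are additive on light sets with the classes pulled back from $\Mc$.
\end{lemma}

\begin{proof}
Adding the cut function of the edge $ij$ changes $h(i)+h(j)-h(ij)$ and no other such quantity. So each class has a unique representative $h$ that is additive on pairs. If the class is a pullback, then (\ref{eqn:F}) vanishes whenever $ABC$ is light. Induction on $|I|$ then shows that $h$ is additive on light sets.

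Conversely, let $h$ be additive on light sets. The class $\DD_h-\varrho^*\varrho_*\DD_h$ is exceptional, so it equals $\DD_f$ with $f$ supported on light sets of size at least three and their complements. This $f$ is the representative that is additive on pairs. By the first paragraph it is a difference of two functions additive on light sets. Since it vanishes on singletons, $f=0$.
\end{proof}

\begin{lemma}\label{lem:submodular}
If $\DD_h$ is $F$-nef and $h$ is additive on pairs, then $h$ is submodular.
\end{lemma}

\begin{proof}
Take $A=\{i\}$ and $B=\{j\}$ in (\ref{eqn:F}) to get $h(Ci)+h(Cj)\ge h(C)+h(Cij)$. If $C$ or $D$ is empty, this holds with equality by additivity on pairs. These inequalities imply submodularity.
\end{proof}

Suppose that $h$ is a submodular split function that is additive on light sets. It is nonnegative and subadditive. Put $d(I)=\sum_{i\in I}h(i)$. For $I\subset X$ we have $I^c=X^c\cup(X\setminus I)$, so
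\begin{equation}\label{eqn:lower}
h(X)\ge h(I)-h(X\setminus I)\ge d(X)-2\,d(X\setminus I)\qquad\text{for every light }I\subset X.
\end{equation}
We will find light subsets, and build graphs, with two elementary lemmas.

\begin{lemma}\label{lem:thin}
For $t\ge m$, every nonempty $X\subset V$ has a subset $I$ with $c(I)\le t$ and
\[d(I)\ge\min\Bigl\{1,\frac{t-m}{c(X)}\Bigr\}\,d(X).\]
\end{lemma}

\begin{proof}
Order $X$ by decreasing $h(i)/c_i$ and take the longest initial segment of weight at most $t$. Either it is all of $X$, or its weight exceeds $t-m$.
\end{proof}

\begin{lemma}\label{lem:circle}
Let $K\ge2$ be an integer, and let $a_v\ge0$ be finitely many numbers with sum $\Sigma>0$ and $a_v\le\Sigma/K$. There is a graph $G$ with nonnegative weights and degrees $a_v$ such that
\[e_G(X)\ge a(X)\,\frac{Ka(X)/\Sigma-1}{2(K-1)}\qquad\text{for all }X.\]
For $K=3$ it also satisfies $\cut_G(X)\le\Sigma/3$ for all $X$.
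\end{lemma}

\begin{proof}
Divide a circle of length $\Sigma$ into half-open arcs of lengths $a_v$. Any $K$ equally spaced points lie in $K$ different arcs. Join these by a clique with edge weights $\frac1{K-1}$, and integrate over the first point in $[0,\Sigma/K)$. The degrees are $a_v$. If $j$ is the number of vertices of the clique lying in $X$, then $j$ has mean $Ka(X)/\Sigma$, and the first bound follows from convexity of $j(j-1)$. For $K=3$, each triangle contributes at most $1$ to a cut.
\end{proof}

\section{The nef cone for small total weight}

In this section we prove Theorem \ref{thm:nef}. Its hypothesis gives $m<\frac16$, so all pairs are light. Clearly (1) implies (2), and (2) implies (3) by Lemma \ref{lem:submodular}. So fix a submodular split function $h$ that is additive on light sets, and a partition $\PP$ with at least four parts. By (\ref{eqn:strata}) it is enough to certify $h$ on $\PP$.

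\subsubsection*{Choosing a root}
Choose a part $O\in\PP$ and let $\WW=\PP\setminus\{O\}$. We identify a set of parts with its union. For $S,T\subset\WW$ put
\[g(S)=\tfrac12\Bigl(\sum_{P\in S}h(P)-h(S)\Bigr),\qquad r=g(\WW),\qquad\rho(T)=r-g(\WW\setminus T).\]
The function $g$ is supermodular and vanishes on $\varnothing$ and on single parts, so it is monotone. Thus $\rho$ is monotone and submodular, with values in $[0,r]$. Explicitly,
\begin{equation}\label{eqn:rho}
\rho(T)=\tfrac12\Bigl(\sum_{P\in T}h(P)+h(O\cup T)-h(O)\Bigr),
\end{equation}
and so $\rho(P)\le h(P)$. We say that $T$ \emph{spans} if $\rho(T)=r$. This holds whenever $\WW\setminus T$ is light.

\begin{lemma}\label{lem:root}
Suppose there are numbers $0\le a_P\le r$, for $P\in\WW$, with sum $2r$ and with $a(T)\le\rho(T)$ for every non-spanning $T$. Then $h$ can be certified on $\PP$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:circle} with $K=2$ gives a graph on $\WW$ with degrees $a_P$ and total weight $r$ (take the zero graph if $r=0$). The edges meeting $T$ have weight at most $\min\{r,a(T)\}\le\rho(T)$. Taking $T=\WW\setminus S$ shows that $e_G(S)\ge g(S)$.

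Now join each $P$ to $O$ by an edge of weight $h(P)-a_P$. The degree of $P$ becomes $h(P)$, and that of $O$ is $\sum_Ph(P)-2r=h(O)$. For $S\subset\WW$ we get $\cut_G(S)=\sum_{P\in S}h(P)-2e_G(S)\le h(S)$.
\end{proof}

The next proof uses the greedy algorithm and the idea of the principal partition of a polymatroid; see \cite{Fuji}. Given an ordered set $U=\{P_1,\ldots,P_k\}\subset\WW$, its \emph{greedy vector} is
\[a_{P_j}=\rho(P_1\cdots P_j)-\rho(P_1\cdots P_{j-1}).\]
It is nonnegative, has sum $\rho(U)$, and satisfies $a(T)\le\rho(T)$ for $T\subset U$ by submodularity.

\begin{lemma}\label{lem:quarter}
If $c(\WW)\le\frac43$, then $h$ can be certified on $\PP$.
\end{lemma}

\begin{proof}
Put $\nu(T)=c(T)/c(\WW)$ and $\mathcal N=\{T\subset\WW:\nu(T)<\frac14\}$. A set outside $\mathcal N$ has light complement in $\WW$, so it spans.

Suppose first that some single part $P$ is not in $\mathcal N$. Then $P$ spans, and so does $\WW\setminus P$, because $g(P)=0$. Take $a_P=r$ and use a greedy vector on $\WW\setminus P$. Then Lemma \ref{lem:root} applies.

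Now assume that all single parts lie in $\mathcal N$. The function
\[\phi(\lambda)=\min_{T\in\mathcal N}\bigl\{\lambda(1-\nu(T))+\rho(T)\bigr\}\qquad(\lambda\ge0)\]
is continuous, vanishes at $0$, and is at least $\frac34\lambda$. Choose $\lambda$ with $\phi(\lambda)=2r$, and let $U$ attain the minimum. Comparing $U$ with $\varnothing$ gives $\rho(U)\le\lambda\nu(U)\le\frac14\lambda$. We also have $\frac34\lambda+\rho(U)\le2r$. Together these give
\begin{equation}\label{eqn:quarter}
\tfrac14\lambda+\rho(U)=\tfrac12\bigl(\tfrac34\lambda+\rho(U)\bigr)+\tfrac12\bigl(\rho(U)-\tfrac14\lambda\bigr)\le r.
\end{equation}
Let $a$ be a greedy vector on $U$, and put $a_P=\lambda\nu(P)$ for $P\notin U$. Its sum is $2r$. For $T\in\mathcal N$ we have
\[\lambda\,\nu(T\setminus U)\le\rho(T\cup U)-\rho(U).\]
If $T\cup U\in\mathcal N$, this follows from the choice of $U$. Otherwise $T\cup U$ spans, and it follows from (\ref{eqn:quarter}). Therefore
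\[a(T)\le\rho(T\cap U)+\rho(T\cup U)-\rho(U)\le\rho(T).\]
Since $\mathcal N$ contains all single parts and all non-spanning sets, Lemma \ref{lem:root} applies.
\end{proof}

\subsubsection*{Conclusion}
If some part has weight at least $c-\frac43$, we take it as the root and apply Lemma \ref{lem:quarter}. So assume that every part has weight less than $c-\frac43$. Then all parts are light and $h(P)=d(P)$. Put $\Sigma=d(V)$. We may assume $\Sigma>0$, since otherwise $h=0$.

\emph{Case 1: $d(P)\le\Sigma/3$ for every part.} Let $G$ be the graph of Lemma \ref{lem:circle} with $K=3$ and degrees $d(P)$. Let $X$ be a union of parts. If $X$ is light, then $\cut_G(X)\le d(X)=h(X)$, and likewise if $X^c$ is light. Otherwise we may assume that $d(X)\ge\Sigma/2$. We have $c(X)<c-1\le\frac76-m$, and $m<\frac16$, so $(1-m)/c(X)\ge\frac56$. By Lemma \ref{lem:thin} and (\ref{eqn:lower}),
\[h(X)\ge\tfrac23\,d(X)\ge\tfrac13\Sigma\ge\cut_G(X).\]

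\emph{Case 2: the largest value of $d$ on a part exceeds $\Sigma/3$.} Take that part as the root $O$. Then $2r=\Sigma-2d(O)$, so
\begin{equation}\label{eqn:room}
d(\WW)\ge4r,\qquad d(\WW\setminus P)\ge2r\quad\text{for all }P\in\WW.
\end{equation}
Put $u=1-c(O)$. Then $u>\frac73-c\ge c-2+2m$. If $T$ does not span, then $\WW\setminus T$ is heavy, and so
\[c(T)<c(\WW)-1=c-2+u<2(u-m).\]
By Lemma \ref{lem:thin} there is a set of markings $I\subset T$ with $c(I)\le u$ and $d(I)\ge\frac12d(T)$. The set $O\cup I$ is light, so (\ref{eqn:lower}) gives $h(O\cup T)\ge d(O)$. Hence $\rho(T)\ge\frac12d(T)$ by (\ref{eqn:rho}).

By (\ref{eqn:room}), the numbers $\min\{r,\frac12d(P)\}$ have sum at least $2r$, whether none, one, or several of them equal $r$. Scaling them to have sum $2r$ gives the vector required by Lemma \ref{lem:root}. This proves Theorem \ref{thm:nef}.

\section{Effective boundaries}

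In this section we prove the two halves of Theorem \ref{thm:boundary}.

\subsubsection*{Total weight below $8/3$}
Put $\lambda=1-(2K+1)m$. The hypothesis forces $\lambda>0$, so all pairs are light. By Lemmas \ref{lem:descent} and \ref{lem:submodular}, a nonzero $F$-nef class is given by a submodular $h$ that is additive on light sets. Scale it so that $d(V)=1$.

Let $B$ be the set of markings with $h(i)>\frac1{2K}$. Then $c(B)\le2Km<1$, so $s:=d(B)=h(B)=h(B^c)\le1-s$. For $j\notin B$ put $p_j=h(j)/(1-s)$. These numbers have sum $1$ and are at most $1/K$.

Define $G$ as follows. Join $i\in B$ to $j\notin B$ with weight $h(i)p_j$, and add $1-2s$ times the graph of Lemma \ref{lem:circle} with degrees $p_j$. Every marking $i$ has degree $h(i)$. For $X\subset V$ write $x=p(X\setminus B)$. Then
\[e_G(X)\ge x\,\alpha(X),\qquad\alpha(X):=d(X\cap B)+(1-2s)\frac{Kx-1}{2(K-1)}.\]

If $X$ or $X^c$ is light, then $\cut_G(X)\le h(X)$ as before. Suppose that both are heavy. Apply Lemma \ref{lem:thin} to $X\setminus B$ with $t=1-2Km$, and adjoin $X\cap B$. This gives a light set $I\subset X$ with
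\[d(X\setminus I)\le x\,\beta(X),\qquad\beta(X):=1-\frac{\lambda}{c(X)}.\]
Since $\cut_G(X)=d(X)-2e_G(X)$, inequality (\ref{eqn:lower}) shows that $\cut_G(X)\le h(X)$ provided that $\alpha(X)\ge\beta(X)$. By symmetry it is enough to know this for one of $X$ and $X^c$. Now
\[\alpha(X)+\alpha(X^c)=s+(1-2s)\frac{K-2}{2(K-1)}\ge\frac{K-2}{2(K-1)},\qquad\beta(X)+\beta(X^c)\le2-\frac{4\lambda}{c}.\]
The hypothesis says exactly that $2-4\lambda/c\le\frac{K-2}{2(K-1)}$. So $G$ certifies $h$ on the partition into singletons, which proves (1).

\subsubsection*{Distance functions}
We record three formulas, used here and in the next section. Let $V=ABCD$ be a partition and $w$ an additive function on subsets of $V$. For $Y,Y'\subset V$ put
\[N=Y\cap Y',\quad Z=(Y\cup Y')^c,\quad U=Y\setminus Y',\quad U'=Y'\setminus Y,\quad E=(B\cap U')\cup(C\cap U).\]
Checking one marking at a time gives
\begin{align}
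&w(AB\triangle Y)+w(AC\triangle Y')+w(BC)\notag\\
&\qquad=w(A\triangle N)+w(D\triangle Z)+w(B)+w(C)+2w(E)\label{eqn:nested}\\
&\qquad=w(V)-w(N)-w(Z)+2\bigl(w(E)+w(N\setminus A)+w(Z\setminus D)\bigr).\label{eqn:crossing}
\end{align}
Since $AB\triangle AC\triangle BC=\varnothing$, we also have, for any $Y''\subset V$,
\begin{equation}\label{eqn:triple}
|AB\triangle Y|+|AC\triangle Y'|+|BC\triangle Y''|\ge|Y\triangle Y'\triangle Y''|.
\end{equation}

\subsubsection*{Total weight at least $8/3$}
Let $q\ge31$ be a prime with $q\equiv3\pmod4$ and $q>2c$. Let $\eta$ be the quadratic character of $\mathbb{F}_q$. Put $V=\mathbb{F}_q\cup\{\infty\}$ and $n=q+1=4\kappa$, and define
\[X_a=\{i\in\mathbb{F}_q:\eta(i-a)=1\}\cup\{\infty\}\qquad(a\in\mathbb{F}_q).\]
These sets are the nontrivial rows of Paley's Hadamard matrix. Each has size $2\kappa$, any two meet in $\kappa$ points, and each pair of markings is separated by $2\kappa$ of them.

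The \emph{centers} are the trivial sets $\varnothing$ and $V$, with radius $r_Y=0$, and the sets $X_a$ and $X_a^c$, with radius $r_Y=\kappa$. Put
\[h(I)=\min_Y\bigl(r_Y+|I\triangle Y|\bigr).\]
If $|I|\le\frac38n$, then $\kappa+|I\triangle Y|\ge3\kappa-|I|\ge|I|$ for nontrivial $Y$, so $h(I)=|I|$. For the weights $c/n$, light sets have at most $\frac38n$ elements. So $\DD_h$ descends to the Hassett space.

To see that $\DD_h$ is $F$-nef, choose minimizing centers $Y,Y',Y''$ for $AB,AC,BC$. Note that the four parts contribute at most $n$ to (\ref{eqn:F}).

Suppose that all three centers are nontrivial. If two of them are equal or complementary, then $|Y\triangle Y'\triangle Y''|=2\kappa$. Otherwise this number differs from $2\kappa$ by at most $\frac12(2\sqrt q+4)\le\kappa$, by Hasse's bound for cubic character sums. By (\ref{eqn:triple}), the positive terms of (\ref{eqn:F}) have sum at least $4\kappa=n$.

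If one center is trivial, rename the parts so that $Y''=\varnothing$. If $Y$ and $Y'$ are nested, then $N$ and $Z$ are centers with $r_N+r_Z=r_Y+r_{Y'}$, and (\ref{eqn:nested}) shows that (\ref{eqn:F}) is nonnegative. If they are not nested, then $|N|+|Z|\le2\kappa=r_Y+r_{Y'}$, and (\ref{eqn:crossing}) shows that the positive terms have sum at least $n$.

Finally, a graph certifying $h$ would have all degrees equal to $1$, and so total weight $2\kappa$. This would give
\[4\kappa^2=\sum_a\cut_G(X_a)\le\sum_ah(X_a)\le(4\kappa-1)\kappa,\]
which is false. This proves (2).

\section{Beyond the range of conics}

In this section we prove Theorem \ref{thm:failure}. Let $q>25$ be a power of the characteristic, and put $\kappa=\frac{q+1}2$. We construct a counterexample of total weight $3+\frac8{3\kappa-2}$. This is enough, because $q$ can be taken arbitrarily large and a counterexample pulls back when the weights are increased.

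\subsubsection*{The paired power curve}
We recall the construction from \cite[\S3]{Al2}. Let $V$ be the set of nonzero binary linear forms over $\mathbb{F}_q$ modulo nonzero squares of $\mathbb{F}_q$, so that $n=4\kappa$. The sections $L^{\kappa-1}$ of $\mathcal{O}_{\mathbb{P}^1}(\kappa-1)$, for $L\in V$, define a morphism $f:\mathbb{P}^1\to\Mn$.

For each \emph{direction} $z\in\mathbb{P}^1(\mathbb{F}_q)$ choose a vector $v_z$ representing it. The value $\eta(L(v_z))\in\{1,0,-1\}$ divides $V$ into two \emph{blocks} $H_z^+,H_z^-$ of size $2\kappa-1$ and a pair $\Pi_z$. The following properties hold.
\begin{enumerate}
\item[(P1)] Two blocks of different directions have $\kappa-1$ common elements.
\item[(P2)] Multiplication by a non-square exchanges $H_z^+$ with $H_z^-$ and preserves $\Pi_z$.
\item[(P3)] Four blocks of distinct directions have a common element.
\end{enumerate}
The first two are immediate. For (P3), expand the number of common elements in character sums over the $q-3$ points of the projective line of forms that vanish in none of the four directions. The six quadratic sums are bounded by $2$ and the quartic sum by $2\sqrt q$. So the number is at least $\frac18(q-15-2\sqrt q)>0$.

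For independent forms, $L^{\kappa-1}-L'^{\,\kappa-1}$ is a product of distinct linear forms over $\mathbb{F}_q$. So the sections collide only at the $q+1$ directions. At $z$, the sections in each block meet transversally at one point, and the two sections in $\Pi_z$ have contact of order $\kappa-1$. Thus $f$ meets each $\delta_{H_z^\pm}$ once and each $\delta_{\Pi_z}$ with multiplicity $\kappa-1$. Blowing up the collisions gives $\deg f^*\psi_i=q+(\kappa-1)-(\kappa-1)=q$. For $h$ additive on pairs it follows that
\begin{equation}\label{eqn:degree}
\deg f^*\DD_h=\sum_z\bigl(h(H_z^+)+h(H_z^-)\bigr)-\kappa\sum_{i\in V}h(i).
\end{equation}

\subsubsection*{The divisor}
Fix a marking $o$, and let $z_o$ be the direction with $o\in\Pi_{z_o}$. For $z\ne z_o$ let $H_z$ be the block of direction $z$ that contains $o$. The \emph{corners} are the sets $H_z\cap H_{z'}$, one for each pair of distinct directions other than $z_o$. Each corner contains $o$ and has size $\kappa-1$.

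Let $\epsilon>0$ be a small rational number. Put $w(o)=1+\epsilon$ and $w(i)=1$ for $i\ne o$, and extend $w$ additively. The centers are $\varnothing$, $V$, the blocks, and the complements of the blocks. Trivial centers have radius $0$, those of direction $z_o$ have radius $\kappa+\epsilon$, and all others have radius $\kappa$.

We say that a corner $Q$ is \emph{counted} by $(Y,I)$ if at least one of the sets $Q\cap Y$ and $Q\setminus Y$ is nonempty and contained in $I\triangle Y$. Let $b_Y(I)$ be the number of such corners. In particular, $b_\varnothing(I)$ is the number of corners contained in $I$. Define
\[\Phi_Y(I)=r_Y+w(I\triangle Y)-\epsilon\,b_Y(I),\qquad h(I)=\min_Y\Phi_Y(I).\]
At $\epsilon=0$ the values of $\Phi$ are integers. We take $\epsilon$ so small that every strict inequality at $\epsilon=0$ between sums of at most four of them persists. Since $\Phi_{Y^c}(I^c)=\Phi_Y(I)$, the function $h$ is a split function.

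Give the markings the Hassett weights
\[c_i=\frac2{3\kappa-2}\quad(i\ne o),\qquad c_o=1-\frac{2(\kappa-3)}{3\kappa-2}.\]
Their sum is $3+\frac8{3\kappa-2}$, and all pairs are light. A light set $I$ satisfies $2|I|\le3\kappa-2$. For nontrivial $Y$ we then have $\kappa+|I\triangle Y|\ge3\kappa-1-|I|>|I|$, so the minimum defining $h(I)$ is attained at $Y=\varnothing$. A light set containing $o$ has at most $\kappa-2$ elements, so no light set contains a corner. Hence $h=w$ on light sets, and $\DD_h$ descends to $\Mc$.

There are $4\kappa$ blocks, and $h(H)\le r_H$ for each. So (\ref{eqn:degree}) gives
\[\deg f^*\DD_h\le(4\kappa^2+2\epsilon)-\kappa(4\kappa+\epsilon)=(2-\kappa)\epsilon<0.\]
Thus $\DD_h$ is not nef.

\subsubsection*{The divisor is $F$-nef}
Given $V=ABCD$, choose minimizing centers $Y,Y',Y''$ for $AB,AC,BC$. It is enough to assign centers to the four parts so that their values of $\Phi$ have sum at most $\Phi_Y(AB)+\Phi_{Y'}(AC)+\Phi_{Y''}(BC)$. Assigning $\varnothing$ to all four parts gives the sum $n$ at $\epsilon=0$.

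\emph{Case 1: all three centers are nontrivial.} Remove the pairs $\Pi_z$ of their directions. By (P2), exactly half of the remaining markings lie in $Y\triangle Y'\triangle Y''$. By (\ref{eqn:triple}), the three values have sum at least $3\kappa+(2\kappa-3)>n$ at $\epsilon=0$, and we are done.

In the remaining cases we rename the parts so that $Y''=\varnothing$, and we use the notation of (\ref{eqn:nested}).

\emph{Case 2: $Y$ and $Y'$ are nested}, say $Y\subset Y'$. Assign $N=Y$ to $A$, assign $Z=(Y')^c$ to $D$, and assign $\varnothing$ to $B$ and $C$. The radii on the two sides have the same sum. By (\ref{eqn:nested}) we have a strict inequality at $\epsilon=0$ unless $B\cap U'=\varnothing$. In that case the $w$-terms agree, and we must show that
\begin{equation}\label{eqn:count}
b_Y(AB)+b_{Y'}(AC)+b_\varnothing(BC)\le b_Y(A)+b_Z(D)+b_\varnothing(B)+b_\varnothing(C).
\end{equation}
We check this for one corner $Q$ at a time. Write $Q_1=Q\cap Y$, $Q_2=Q\cap U'$ and $Q_3=Q\cap Z$, so that $Q_2\cap B=\varnothing$. The corner is counted by $(Y,AB)$ when $(\alpha)$ or $(\beta)$ below holds, and by $(Y',AC)$ when $(\alpha')$ or $(\beta')$ holds:
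\begin{align*}
(\alpha)&\ \ \varnothing\ne Q_1\subset CD,&(\beta)&\ \ \varnothing\ne Q_2Q_3\subset AB,\\
(\alpha')&\ \ \varnothing\ne Q_1Q_2\subset BD,&(\beta')&\ \ \varnothing\ne Q_3\subset AC.
\end{align*}
It is counted \emph{at $A$}, meaning by $(Y,A)$, when $\varnothing\ne Q_1\subset BCD$ or $\varnothing\ne Q_2Q_3\subset A$. It is counted \emph{at $D$}, meaning by $(Z,D)$, when $\varnothing\ne Q_1Q_2\subset D$ or $\varnothing\ne Q_3\subset ABC$.

Each of the four conditions gives at least one count on the right. Condition $(\alpha)$ gives a count at $A$, and $(\beta')$ gives one at $D$. Condition $(\beta)$ forces $Q_2\subset A$, and gives a count at $D$ if $Q_3\neq\varnothing$ and at $A$ otherwise. Condition $(\alpha')$ forces $Q_2\subset D$, and gives a count at $A$ if $Q_1\ne\varnothing$ and at $D$ otherwise.

One condition from each row gives both counts. This is clear for $(\alpha),(\beta')$. The pair $(\alpha),(\alpha')$ forces $\varnothing\neq Q_1$ and $Q_1Q_2\subset D$. The pair $(\beta),(\beta')$ forces $\varnothing\neq Q_3$ and $Q_2Q_3\subset A$. The pair $(\beta),(\alpha')$ forces $Q_2=\varnothing$ and $Q_1,Q_3\neq\varnothing$.

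This proves (\ref{eqn:count}) unless $Q\subset BC$ and $Q$ meets both $B$ and $C$. In that situation $Q_2\subset C$. The corner is counted at $A$ if $Q_1\ne\varnothing$ and at $D$ if $Q_3\ne\varnothing$, and at least one of these holds. If only one holds, then each of the four conditions is either false or would put $Q$ inside $B$ or inside $C$. So the left side is $1$. If both hold, then a condition from each row would either be contradictory or put $Q$ inside $B$ or inside $C$. So the left side is at most $2$. This completes Case 2.

\emph{Case 3: $Y$ and $Y'$ are not nested.} Assign $\varnothing$ to all four parts. If $Y$ and $Y'$ have the same direction, then $|N|+|Z|\le2$, and (\ref{eqn:crossing}) gives a strict inequality at $\epsilon=0$.

Suppose that their directions $z,z'$ differ. By (P1), $|N|+|Z|=2\kappa$. So (\ref{eqn:crossing}) gives a strict inequality at $\epsilon=0$ unless
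\[N\subset A,\qquad Z\subset D,\qquad B\subset U,\qquad C\subset U'.\]
Assume these inclusions. By (\ref{eqn:crossing}), what remains to be shown is
\begin{equation}\label{eqn:last}
b_Y(AB)+b_{Y'}(AC)+b_\varnothing(BC)+\theta\le\frac{r_Y+r_{Y'}-2\kappa}{\epsilon}+\sum_{P\in\{A,B,C,D\}}b_\varnothing(P),
\end{equation}
where $\theta=1$ if $o\in N\cup Z$ and $\theta=0$ otherwise.

A corner that misses one of $N,Z,U,U'$ lies on one side of $Y$ or of $Y'$. Indeed, if one of its two directions is $z$ or $z'$, then it lies on one side of the corresponding center, and otherwise it meets all four sets by (P3). Next,
\[AB\triangle Y=(U\cap D)\cup(U'\cap A),\qquad AC\triangle Y'=(U'\cap D)\cup(U\cap A).\]
Suppose, for example, that $\varnothing\ne Q\cap Y\subset AB\triangle Y$. Then $Q$ misses $N$ and meets $U$. So it lies inside $Y$ or inside $(Y')^c$, and in both cases $Q\subset(U\cap D)\cup Z\subset D$. The same argument in the other cases gives the following list.
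\begin{itemize}
\item A corner counted by $(Y,AB)$ lies in $D$ and meets $U$ but not $U'$, or lies in $A$ and meets $U'$ but not $U$.
\item A corner counted by $(Y',AC)$ lies in $D$ and meets $U'$ but not $U$, or lies in $A$ and meets $U$ but not $U'$.
\item A corner contained in $BC$ lies in $B$ or in $C$.
\end{itemize}
These possibilities exclude one another. So a corner counted on the left of (\ref{eqn:last}) is counted there once, is also counted on the right, and meets $U\cup U'$.

It remains to account for $\theta=1$. If $z$ or $z'$ equals $z_o$, the first term on the right of (\ref{eqn:last}) is $1$. Otherwise the corner $H_z\cap H_{z'}$ lies in whichever of $N\subset A$ and $Z\subset D$ contains $o$. It is then counted on the right and not on the left. This proves (\ref{eqn:last}), and with it Theorem \ref{thm:failure}.

\section{Examples and applications}

\subsection{Equal weights}
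Let $L$ be an integer with $\frac6{13}(n+1)<L+1\le\frac n2$. Equal weights slightly larger than $\frac1{L+1}$ satisfy the hypothesis of Theorem \ref{thm:nef}. So the $F$-conjecture holds for the space in which at most $L$ of the $n$ points may coincide. Its stable curves have up to $n-2L$ components, and its Picard number is exponential in $n$.

The case $L=\frac n2-1$ is the Kirwan desingularization of the symmetric quotient $(\mathbb{P}^1)^n\quotient\mathtt{SL}_2$, whose curves have at most two components. Thus the question left open in \cite{Ricc} has a positive answer for this space for every even $n\ge14$.

\subsection{Inverse limits}
In \cite{GS} the weak $F$-conjecture is the hypothesis under which $\Mc$ is identified with the normalization of an inverse limit of conic quotients $\mathtt{Con}(n)\quotient\mathtt{SL}_3$. Theorem \ref{thm:nef} verifies that hypothesis whenever $c+m\le\frac{13}6$.

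\subsection{The remaining range}
Under the hypothesis of Theorem \ref{thm:boundary}(1), every curve meeting $\mathcal{M}_{0,n}$ has nonnegative degree against all $F$-nef divisors on $\Mc$. Its class is therefore a nonnegative combination of $F$-curves, and a counterexample in that range would have to lie in the boundary.

For $\frac83\le c<3$, Theorem \ref{thm:boundary}(2) shows that the weak $F$-conjecture cannot be proved by writing $F$-nef divisors as effective boundaries. We do not know whether the divisors constructed there are nef. They are natural test cases for the part of the conjecture that remains open.

\end{document}
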